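\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\A{{\cal A}}
\def\B{{\cal B}}
\def\C{{\cal C}}
\def\D{{\cal D}}
\def\H{{\cal H}}
\def\V{{\cal V}}
\def\R{{\mathbb R}}
\def\ceff{c_{\mathrm{eff}}}
\def\Ad{\mathrm{Ad}\,}
\def\supp{\mathrm{supp}\,}

\title{\huge On the effective central charge of a conformal interface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the inequality $c_{LR}\le \ceff$ between the energy transmission and the effective central charge of a conformal interface, conjectured by Karch, Kusuki, Ooguri, Sun and Wang. We work with two-dimensional conformal nets, where $\ceff$ is defined by a singular limit of relative entropies, and assume no rationality. We also show that $\ceff$ equals the central charge of one side if and only if no energy is reflected on that side.
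\end{abstract}

\section{Introduction}

Interfaces between two-dimensional conformal field theories have been much studied by physicists, as models of impurities in critical chains, of junctions of quantum wires and of branes in holography. Two numbers measure how transparent an interface is. The first, $c_{LR}$, is the coefficient in the two-point function of the stress tensors of the two sides. It governs the transmission of energy \cite{QRW,MPR}. The second, the effective central charge $\ceff$, governs entanglement. The entropy across the interface grows like $\frac{\ceff}{6}\ln\frac{\ell}{\epsilon}$ \cite{SS,BB}, and the entropy of an interval that ends on the interface grows like $\frac{c+\ceff}{6}\ln\frac{\ell}{\epsilon}$ \cite{K1}. The two numbers differ already for free fields. In \cite{K2}, Karch, Kusuki, Ooguri, Sun and Wang conjectured that
$$
0\le c_{LR}\le \ceff\le\min(c_1,c_2),
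$$
where $c_1,c_2$ are the central charges of the two sides. The outer inequalities were derived by physical arguments in \cite{MPR} and \cite{K1}. The middle one was checked in \cite{K2} in holographic models, in perturbation theory and in solvable examples. As far as we know, no general argument for it has been given. The goal of this paper is to prove it.

Definitions are collected in Section \ref{prelim}. The entropies above are infinite, but their differences can be expressed by relative entropies (cf. \cite{Cas}). Consider the double cone over the interval $\epsilon<|x|<\ell$ on side $k$ of the interface. Its algebra carries two states: the vacuum $\omega$ of the theory with the interface, and the vacuum $\omega_0$ of the bulk theory. The modular Hamiltonian of $\omega_0$ is an integral of the stress tensor and has mean zero in both states. So $F_k=S(\omega,\omega_0)$ is formally the entropy of $\omega_0$ minus that of $\omega$. It depends only on a cross ratio $z\sim\ell/4\epsilon$, and the formula of \cite{K1} becomes
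$$
F_k(z)\sim\frac{c_k-\ceff}{6}\ln z,\qquad z\to\infty .
$$
We take this singular limit as the definition of $\ceff$. Our main result, Theorem \ref{thm1}, is that if $F_k$ is finite, then for all $z_1<z_2$
$$
0\le F_k(z_2)-F_k(z_1)\le\frac{c_k-c_{LR}}{6}\ln\frac{z_2}{z_1}.
$$
Hence $c_{LR}\le\ceff\le c_k$. Theorem \ref{thm2} shows that $\ceff=c_k$ only when $c_{LR}=c_k$. We do not prove that the limit exists or that the two sides give the same value; the inequalities hold for every limit point on either side. One can also define $\ceff$ by the mutual information across the interface. Corollary \ref{cor2} gives the conjectured inequality for that definition, provided the folded theory obeys the usual entropy law of boundary CFT.

Our approach resembles Xu's treatment \cite{Xu} of the singular limits attached to a subnet. There one normalizes the geometry by M\"obius covariance and conjugates by unitaries of the subalgebra. One also uses that the vacuum-preserving expectation onto a subnet can be applied on either of two disjoint intervals. We work with the Virasoro subnet of the incoming modes. A unitary of this subnet pushes the incoming side of the double cone far into the future without changing the relative entropy. The projection onto the subnet then computes the energy of the resulting outgoing radiation (Lemma \ref{refl}), and the answer is proportional to $c_k-c_{LR}$. This lemma is a form of the universality of reflection found in \cite{MPR}.

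To pass from energy to entropy we need a second ingredient: outgoing energy bounds the rate at which relative entropy grows when an end point moves. This is one half of the formula conjectured by Wall \cite{Wall} and proved by Ceyhan and Faulkner \cite{CF}; see also \cite{HL}. We need a local version, with the positive operator of Fewster and Hollands \cite{FH} in place of the total energy, and we prove it in Propositions \ref{prop1} and \ref{prop2}. Comparing derivatives of entropies in this way was suggested by the proof of the entropy power inequality in \cite{KS}. Finally, Theorem \ref{thm2}, proved in Section \ref{las}, adapts the dilation argument of \cite[Prop. 2.5, Th. 3.4]{Xu} and makes it quantitative with an identity from \cite{BDL}.

\section{Preliminaries}\label{prelim}

\subsection{Relative entropy and modular operators}

Inner products are linear in the second variable. Let $M$ be a von Neumann algebra with a cyclic and separating unit vector $\Omega_0$, vector state $\omega_0$ and modular operator $\Delta$. For a faithful normal state $\psi$, let $\Delta_\psi$ be the relative modular operator. It is positive and nonsingular, $M\Omega_0$ is a core for $\Delta_\psi^{1/2}$, and
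\begin{equation}\label{rel}
\|\Delta_\psi^{1/2}a\Omega_0\|^2=\psi(aa^*),\qquad a\in M .
\end{equation}
The Connes cocycle $w(t)=\Delta_\psi^{it}\Delta^{-it}$ lies in $M$. The function $\psi(w(t))$ is the characteristic function of a probability measure $\nu$ on $\R$ with $\int e^{-\lambda}d\nu(\lambda)=1$, and the mean of $\nu$ is Araki's relative entropy $S(\psi,\omega_0)$. So when the relative entropy is finite, $\nu$ has a finite first absolute moment and
\begin{equation}\label{der}
\psi(w(t))=1+itS(\psi,\omega_0)+o(t).
\end{equation}
We write $S_M$ when the algebra has to be specified. The following properties can be found in Chapter 5 of \cite{OP}.

\begin{theorem}\label{OPthm}
(1) $S(\psi,\phi)$ is convex and lower semicontinuous in $\psi$, and does not increase under restriction to a subalgebra.

(2) $S(\psi,\phi)\ge\psi(h)-\ln\phi(e^h)$ for every self-adjoint $h\in M$.

(3) If $\psi$ is a normal state on $M_1\otimes M_2$ with restrictions $\psi_1,\psi_2$, then
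$$
S(\psi,\phi_1\otimes\phi_2)=S(\psi,\psi_1\otimes\psi_2)+S(\psi_1,\phi_1)+S(\psi_2,\phi_2).
$$
\end{theorem}

Part (2) is the classical variational inequality on the abelian algebra generated by $h$, combined with (1). We also need two standard facts about the strip $\Sigma=\{t:-\frac12\le\mathrm{Im}\,t\le0\}$.

\begin{lemma}\label{interp}
Let $A,B$ be positive nonsingular self-adjoint operators and let $a$ be bounded. Suppose that $\|A^{1/2}a\zeta\|\le\|a\|\,\|B^{1/2}\zeta\|$ for all $\zeta$ in a core for $B^{1/2}$. Then $A^{it}aB^{-it}$ extends to a weakly continuous function on $\Sigma$, holomorphic in the interior, of norm at most $\|a\|$. Moreover $\|A^{1/4}a\zeta\|\le\|a\|\,\|B^{1/4}\zeta\|$ for $\zeta$ in the domain of $B^{1/2}$.
\end{lemma}

\begin{proof}
Since $A^{1/2}$ is closed, the hypothesis extends to the domain of $B^{1/2}$. Apply the three lines theorem to $\langle A^{-i\bar t}\eta,aB^{-it}\zeta\rangle$, where $\eta$ and $\zeta$ have compact spectral support in $(0,\infty)$ for $A$ and $B$ respectively. The last claim is the bound at $t=-i/4$.
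\end{proof}

\begin{lemma}\label{julia}
Let $G_n$ be continuous on $\Sigma$ and holomorphic in the interior, with $|G_n|\le1$. Suppose that $G_n$ converges pointwise on $\R$ to a continuous function $G$, and that $G(t)=1+i\kappa t+o(t)$ with $\kappa$ real. Then $\kappa\le0$.
\end{lemma}

\begin{proof}
Each $G_n$ is the Poisson integral of its boundary values. Pass to a subsequence along which the values on the lower edge converge weak$^*$ in $L^\infty$. Then $G_n$ converges in the interior to a holomorphic function bounded by $1$. The limit is a Poisson integral with data $G$ on the upper edge, so it is continuous up to $\R$. We call it $G$ again.

On the strip $-\frac14\le\mathrm{Im}\,t\le0$, the maximum principle bounds the functions $(G(t)-1)/(t-i\epsilon)$, $\epsilon>0$, by the larger of $8$ and $\sup_{\R}|G(t)-1|/|t|$. So $(G(t)-1)/t$ is bounded there, and is the Poisson integral of its boundary values. These tend to $i\kappa$ at $t=0$. Hence $G(-iy)=1+\kappa y+o(y)$ as $y\downarrow0$, and $|G|\le1$ forces $\kappa\le0$.
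\end{proof}

\subsection{A result on relative entropy}

For a positive self-adjoint operator $Q$ and a normal state $\psi$, we write $\psi(Q)\in[0,\infty]$ for the mean of the spectral measure of $Q$ in $\psi$. For $Q=P$ the next result is the upper bound in the formula of \cite{Wall,CF,HL}.

\begin{proposition}\label{prop1}
Let $M_1\subset M_2$ be von Neumann algebras on $\H_0$ with a common cyclic and separating vector $\Omega_0$. Suppose that their modular operators satisfy
$$
\Delta_2^{it}\Delta_1^{-it}=e^{i\lambda(t)P},\qquad\lambda(t)=\beta(1-e^{2\pi t}),
$$
with $\beta>0$ and $P\ge0$. Let $u_n\in M_2'$ be unitaries such that $u_n^*Pu_n$ converges in the strong resolvent sense to a self-adjoint operator $Q$, and assume $\omega_0(Q)<\infty$. If $\psi$ is a normal state on $B(\H_0)$ with $S_{M_2}(\psi,\omega_0)<\infty$, then
$$
S_{M_2}(\psi,\omega_0)-S_{M_1}(\psi,\omega_0)\le2\pi\beta\,\psi(Q).
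$$
\end{proposition}

\begin{proof}
The operator $Q$ is positive, and we may assume $\psi(Q)<\infty$. We may also assume that $\psi$ is faithful on $M_2$. Indeed, if $\psi$ is replaced by $(1-\epsilon)\psi+\epsilon\omega_0$, all three terms converge as $\epsilon\to0$, by (1) of Theorem \ref{OPthm}.

Let $\Delta_{\psi,j}$, $w_j(t)$ and $S_j$ be the relative modular operator, the cocycle and the relative entropy for $M_j$. By (\ref{rel}), $\|\Delta_{\psi,2}^{1/2}\zeta\|=\|\Delta_{\psi,1}^{1/2}\zeta\|$ for $\zeta\in M_1\Omega_0$. By Lemma \ref{interp},
$$
W(t)=\Delta_{\psi,2}^{it}\Delta_{\psi,1}^{-it}=w_2(t)\,e^{i\lambda(t)P}\,w_1(t)^*
$$
extends to a holomorphic family of contractions on $\Sigma$. Put $G_n(t)=\psi(u_n^*W(t)u_n)$. The unitaries $u_n$ commute with both cocycles, so for real $t$
$$
G_n(t)\longrightarrow G(t)=\psi\big(w_2(t)\,e^{i\lambda(t)Q}\,w_1(t)^*\big).
$$
The function $G$ is continuous.

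Suppose $a(t),b(t)$ are unitaries with $\psi(a(t))=1+i\alpha t+o(t)$ and $\psi(b(t))=1+i\alpha't+o(t)$, where $\alpha,\alpha'$ are real. By the Cauchy--Schwarz inequality,
$$
|\psi((a-1)(b-1))|^2\le(2-2\,\mathrm{Re}\,\psi(a))(2-2\,\mathrm{Re}\,\psi(b))=o(t^2).
$$
Hence $\psi(a(t)b(t))=1+i(\alpha+\alpha')t+o(t)$. We apply this twice, using (\ref{der}) and $\psi(e^{i\lambda Q})=1+i\lambda\psi(Q)+o(\lambda)$, and obtain
$$
G(t)=1+it\big(S_2-S_1-2\pi\beta\,\psi(Q)\big)+o(t).
$$
Lemma \ref{julia} completes the proof.
\end{proof}

\subsection{Nets}

\subsubsection{Stress tensors}

We identify $S^1$ with $\R\cup\{\infty\}$. A \emph{stress tensor} $T$ of central charge $c>0$ is a unitary positive energy representation of the Virasoro algebra, together with the projective representation $U$ of the universal cover of $\mathrm{Diff}(S^1)$ that it generates. For a smooth real vector field $f=f(v)\partial_v$ on $S^1$ we put $T(f)=\sum_n\hat f_nL_n$. Here $\hat f_n$ are the Fourier coefficients of $f$ in the angular coordinate, and $e^{itT(f)}$ represents the flow of $f$. The translation generator $T(\partial_v)$ is positive.

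We use the following facts (cf. \cite{GW,CW,FH}). The space $C^\infty(L_0)$ is invariant under $T(f)$ and $U(g)$, and it is a core for $T(f)$. On this space
\begin{equation}\label{energy}
\|T(f)\zeta\|\le C\|f\|_{3/2}\|(1+L_0)\zeta\|,\qquad\|f\|_{3/2}=\sum_n(1+|n|^{3/2})|\hat f_n| .
\end{equation}
If $\gamma$ is a compactly supported diffeomorphism of $\R$, then
\begin{equation}\label{schw}
U(\gamma)T(f)U(\gamma)^*=T(\gamma_*f)+\frac{c}{12\pi}\int f\,\frac{m''}{m}\,dv,\qquad m=(\gamma')^{-1/2}.
\end{equation}
This is the usual transformation law, since the Schwarzian derivative of $\gamma$ is $-2m''/m$. It holds in every coordinate obtained from $v$ by a M\"obius transformation.

\subsubsection{Two-dimensional nets}

A double cone is a product $I\times J$ of bounded open intervals in the light ray coordinates $u,v$. A \emph{two-dimensional conformal net} $\B$ of central charge $c$ assigns to double cones an isotonous, local family of von Neumann algebras $\B(I\times J)$ on a Hilbert space $\H_0$. It comes with two commuting stress tensors $T^+,T^-$ of central charge $c$, acting on $u$ and $v$ respectively. We refer to \cite{KL,BGL} for details, and list the properties we use.

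\begin{enumerate}
\item[(N1)] Up to a scalar there is a unique vector $\Omega_0$ invariant under the M\"obius groups of both $T^+$ and $T^-$. It is cyclic and separating for each $\B(I\times J)$. Its vector state is denoted by $\omega_0$.

\item[(N2)] Let $g$ be the end point of a path of diffeomorphisms $g_t$ that starts at the identity and satisfies $g_t\bar I\subset\R$. Then $\Ad U^+(g)$ maps $\B(I\times J)$ onto $\B(gI\times J)$. If each $g_t$ fixes $I$ pointwise, then $U^+(g)$ commutes with $\B(I\times J)$. If $g$ has compact support in $I$, then $U^+(g)\in\B(I\times J)$. The same holds for $U^-$ and $J$.

\item[(N3)] The modular operator of $\B(I\times J)$ is $\exp\big(-2\pi(T^+(k_I)+T^-(k_J))\big)$, where $k_{(p,q)}(v)=(v-p)(q-v)/(q-p)$.
\end{enumerate}

By (N1) and (N2), if $\gamma$ has compact support in $\R$ and is a translation near $\bar I$, then $\Ad U^+(\gamma)$ preserves $\omega_0$ on $\B(I\times J)$.

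Let $p<q$. We call $\phi\in C_c^\infty(\R)$ \emph{adapted} to $(p,q)$ if $\phi(v)=(v-p)\chi(v)$, where $\chi\in C_c^\infty(\R)$, $0\le\chi\le1$, and $\chi=1$ near $[p,q]$. Put
$$
Q_\phi=T^-(\phi^2)+\frac{c}{12\pi}\int\phi'^2\,dv .
$$
This is the positive operator of \cite{FH}. Unlike the total energy, it is affiliated with the algebra of a double cone.

\begin{proposition}\label{prop2}
Let $p<q_1<q_2$, let $M_j=\B(I\times(p,q_j))$, and let $\phi$ be adapted to $(p,q_2)$.

(1) If $\psi$ is a normal state on $B(\H_0)$ with $S_{M_2}(\psi,\omega_0)<\infty$, then
$$
S_{M_2}(\psi,\omega_0)-S_{M_1}(\psi,\omega_0)\le\frac{2\pi(q_2-q_1)}{(q_1-p)(q_2-p)}\,\psi(Q_\phi).
$$

(2) The infimum of $\int\phi'^2\,dv$ over all such $\phi$ is $q_2-p$.
\end{proposition}

\begin{proof}
We use the coordinate $y=-1/(v-p)$. The interval $(p,q_j)$ becomes $(-\infty,b_j)$ with $b_j=-1/(q_j-p)$, and the vector field $\phi^2\partial_v$ becomes $\chi^2\partial_y$. As a function of $y$, $\chi$ equals $1$ near $(-\infty,b_2]$ and for large $y$, and it vanishes near $y=0$. An integration by parts gives
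$$
\int\phi'^2\,dv=\int\Big(\phi'-\frac{\phi}{v-p}\Big)^2dv=\int\Big(\frac{d\chi}{dy}\Big)^2dy .
$$

Ad (2): The descent of $\chi$ from $1$ to $0$ on $(b_2,0)$ contributes at least $1/|b_2|=q_2-p$, and functions close to the linear one approach this value. The return to $1$ on $(0,\infty)$ can be made to contribute arbitrarily little.

Ad (1): By (N3), the factor of $\Delta_j^{it}$ that comes from $T^-$ represents the map $y\mapsto b_j+e^{2\pi t}(y-b_j)$. The factor that comes from $T^+$ does not depend on $j$. So the first hypothesis of Proposition \ref{prop1} holds with $P=T^-(\partial_y)$ and $\beta=b_2-b_1$. Also $\Omega_0$ is in the domain of $Q_\phi$. It remains to construct the unitaries $u_n$.

Fix a nonzero $\theta\in C_c^\infty((1,2))$ with $\theta\ge0$, and put
$$
\tilde\chi_n=\chi+\tfrac1n(1-\chi),\qquad
R_n=\frac{\int(\tilde\chi_n^{-2}-1)\,dy}{\int(1-(1+\theta)^{-2})\,dy},\qquad
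\chi_n(y)=\tilde\chi_n(y)+\theta(y/R_n).
$$
Since $\chi$ vanishes on an interval, $R_n\to\infty$. For large $n$ the term $\theta(y/R_n)$ is supported where $\chi=1$, and so $\int(\chi_n^{-2}-1)\,dy=0$. Therefore
$$
\gamma_n(y)=y+\int_{-\infty}^y(\chi_n^{-2}-1)
$$
is a diffeomorphism with compact support in $(b_2,\infty)$. By (N2), $u_n=U^-(\gamma_n)$ lies in $M_2'$. Since $(\gamma_n)_*(\chi_n^2\partial_y)=\partial_y$, formula (\ref{schw}) gives
$$
u_n^*Pu_n=T^-(\chi_n^2\partial_y)+\frac{c}{12\pi}\int\Big(\frac{d\chi_n}{dy}\Big)^2dy .
$$
The integral equals $(1-\frac1n)^2\int(d\chi/dy)^2dy+R_n^{-1}\int\theta'^2$, which tends to $\int\phi'^2dv$.

The vector field $(\chi_n^2-\chi^2)\partial_y$ is a sum of two terms. The first, $(\tilde\chi_n^2-\chi^2)\partial_y$, tends to $0$ in $C^\infty(S^1)$. The second is $(2\theta+\theta^2)(y/R_n)\partial_y$. In the coordinate $v$ it has the form $R_n^{-2}k(R_n(v-p))\partial_v$ with a fixed $k\in C_c^\infty(\R)$. Its $j$-th Fourier coefficient is $O(R_n^{-3})$, and after four integrations by parts it is also $O(R_n|j|^{-4})$. So its norm $\|\cdot\|_{3/2}$ is $O(R_n^{-1/2})$.

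By (\ref{energy}), $u_n^*Pu_n\to Q_\phi$ on the common core $C^\infty(L_0^-)$, and hence in the strong resolvent sense. Proposition \ref{prop1} now gives (1).
\end{proof}

\subsection{Interfaces}

We place the interface at $x=0$ and use the coordinates $u=t+|x|$, $v=t-|x|$ on both sides. Each side is then the half plane $u>v$. Functions of $u$ are incoming waves and functions of $v$ are outgoing waves. A double cone $O=I\times J$, with $J=(p,q)$ and $I=(r,s)$, is \emph{admissible} if $p<q<r<s$. Its cross ratio is
$$
z(O)=\frac{(q-p)(s-r)}{(r-q)(s-p)}\in(0,\infty).
$$
The interval $\epsilon<|x|<\ell$ at $t=0$ is the base of $(\epsilon,\ell)\times(-\ell,-\epsilon)$, for which $z=(\ell-\epsilon)^2/4\epsilon\ell$.

The following definition records the usual properties of a conformal interface \cite{BBDO,QRW,MPR}, in the language of boundary nets (cf. \cite{LR}).

\begin{definition}\label{int}
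Let $\B_1,\B_2$ be two-dimensional conformal nets with central charges $c_1,c_2$. An \emph{interface} between them is a Hilbert space $\H$ with a unit vector $\Omega$ and the following data.

(1) For $k=1,2$ and each admissible $O$, there is a normal representation $\pi_k$ of $\B_k(O)$ on $\H$. These representations are compatible with inclusions of double cones.

(2) There are stress tensors $\Theta_k^\pm$ on $\H$ of central charge $c_k$, with $\pi_k(e^{iT_k^\pm(f)})=e^{i\Theta_k^\pm(f)}$ whenever $f$ is supported in the corresponding side of $O$. The representations $\Theta_1^+$ and $\Theta_2^+$ commute, and so do $\Theta_1^-$ and $\Theta_2^-$. Energy is conserved:
$$
\Theta_1^++\Theta_2^+=\Theta_1^-+\Theta_2^-=:\Theta .
$$

(3) The vector $\Omega$ is annihilated by the operator $L_0$ of $\Theta$. For each admissible $O$, the state $\omega=\langle\Omega,\pi_k(\cdot)\Omega\rangle$ satisfies $\omega\circ\alpha_g=\omega$ on $\B_k(O)$ for all M\"obius transformations $g$ close enough to the identity. Here $\alpha_g=\Ad U_k^+(g)U_k^-(g)$.
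\end{definition}

Write $L_n^{k,\pm}$ for the modes of $\Theta_k^\pm$, and $V_k^\pm$ for the corresponding representations of diffeomorphisms. Flows generate the compactly supported diffeomorphisms of an interval, so $\pi_k(U_k^\pm(g))=V_k^\pm(g)$ up to a phase. For either sign, $L_0=L_0^{1,\pm}+L_0^{2,\pm}$ is a sum of commuting positive operators. Hence $\Omega$ is a vacuum vector for all four stress tensors, and $\D=C^\infty(L_0)$ is invariant under all $\Theta_k^\pm(f)$ and $V_k^\pm(g)$.

The transmission coefficient of \cite{QRW,MPR} is
$$
c_{LR}=2\langle L_{-2}^{1,+}\Omega,L_{-2}^{2,-}\Omega\rangle .
$$
The vectors $L_{-2}^{1,\pm}\Omega$ and $L_{-2}^{2,\pm}\Omega$ are orthogonal, with squared norms $c_1/2$ and $c_2/2$. Conservation of energy therefore gives
\begin{equation}\label{rho}
\rho_k:=2\langle L_{-2}^{k,+}\Omega,L_{-2}^{k,-}\Omega\rangle=c_k-c_{LR},\qquad k=1,2 .
\end{equation}

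The admissible double cones with a given cross ratio form a connected set, and nearby ones are related by M\"obius transformations close to the identity. By (3), the relative entropy
$$
F_k(z)=S_{\B_k(O)}(\omega,\omega_0),\qquad z=z(O),
$$
depends only on $z$. It is nondecreasing, by (1) of Theorem \ref{OPthm}.

\begin{example}\label{ex}
Let $\A$ be a conformal net on $S^1$. Suppose it has two pairs of commuting subnets, $\A_1^+,\A_2^+$ and $\A_1^-,\A_2^-$, such that the stress tensors in each pair add up to that of $\A$, and $\A_k^\pm$ has central charge $c_k$. Put $\B_k(I\times J)=\A_k^+(I)\otimes\A_k^-(J)$ and $\pi_k(a\otimes b)=ab$. These representations are normal by the split property \cite{MTW}, so we obtain an interface. Here $F_k$ is the mutual information of $\A_k^+(I)$ and $\A_k^-(J)$. It is finite, because the mutual information of two separated intervals is finite in every conformal net \cite{Xu2}.

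For instance, let $\A$ be generated by two $U(1)$ currents, and let the two pairs differ by a rotation through an angle $\vartheta$. This is the chiral part of the permeable wall of \cite{BBDO}, with $c_{LR}=\sin^2\vartheta$. In general, Definition \ref{int} does not require the $\B_k$ to be generated by chiral fields.
\end{example}

Now fix a side $k$ and drop it from the notation. Let $\H^+$ be the closed subspace generated from $\Omega$ by $\Theta^+$, and let $e$ be the projection onto it. This projection implements the vacuum-preserving expectation onto the incoming Virasoro net. As at the beginning of Section 3 of \cite{Xu}, we compute with it by moving it past operators localized in a disjoint interval.

\begin{lemma}\label{refl}
The number $\rho$ is real. For every real $f\in C_c^\infty(\R)$ and every $\zeta\in\D\cap\H^+$,
$$
e\,\Theta^-(f)\zeta=\frac{\rho}{c}\,\Theta^+(f)\zeta .
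$$
\end{lemma}

\begin{proof}
The M\"obius group of the incoming stress tensor of the other side acts trivially on $\H^+$. So $e$ commutes with the M\"obius group of $\Theta$, and $L_0=L_0^+$ on $\H^+$. The eigenspace $L_0=2$ in $\H^+$ is spanned by $L_{-2}^+\Omega$, so $eL_{-2}^-\Omega=\frac{\rho}{c}L_{-2}^+\Omega$ by (\ref{rho}). Since $L_{-n}^\pm\Omega=L_{-1}^{n-2}L_{-2}^\pm\Omega/(n-2)!$ for $n\ge2$, the formula holds for $\zeta=\Omega$.

Let $K$ be a bounded interval whose closure lies to the right of $\supp f$. Let $b$ be a polynomial in the operators $\Theta^+(h)$ with $\supp h\subset K$. It commutes with $e$, and with $\Theta^+(f)$ by locality. It also commutes with $\Theta^-(f)$ on $\D$. Indeed, $e^{itT^+(h)}$ and $e^{itT^-(f)}$ commute and lie in the algebra of one admissible double cone, so their images under $\pi$ commute. Hence
$$
e\,\Theta^-(f)b\Omega=b\,e\,\Theta^-(f)\Omega=\frac{\rho}{c}\,\Theta^+(f)b\Omega .
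$$
By the Reeh--Schlieder theorem, the vectors $b\Omega$ are dense in $\H^+$. For $f\ne0$, choose $b$ with $\langle b\Omega,\Theta^+(f)b\Omega\rangle\ne0$. Pairing the last equation with $b\Omega$ shows that $\rho$ is real. Pairing it with $\zeta$ and using the symmetry of $\Theta^\pm(f)$ gives
$$
\langle b\Omega,\Theta^-(f)\zeta\rangle=\frac{\rho}{c}\langle b\Omega,\Theta^+(f)\zeta\rangle
$$
for all $b$, which is the claim.
\end{proof}

\section{Singular limits}\label{sin}

\begin{theorem}\label{thm1}
Consider an interface between $\B_1$ and $\B_2$. Fix $k$, and assume that $F_k(z)<\infty$ for all $z$. Then for $0<z_1<z_2$
$$
0\le F_k(z_2)-F_k(z_1)\le\frac{c_k-c_{LR}}{6}\ln\frac{z_2}{z_1}.
$$
\end{theorem}

\begin{proof}
We drop the index $k$. Only the second inequality needs proof. Fix $p<q_1<q_2<r<s$, and put $I=(r,s)$, $J_j=(p,q_j)$ and $z(q)=z(I\times(p,q))$. Let $\phi$ be adapted to $J_2$, and choose $Y>r$ with $\supp\phi\subset\tilde J:=(-Y,Y)$.

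\medskip
\noindent\emph{Step I: Moving the incoming interval.}
Let $0<\epsilon<r-q_2$ and $d=r-q_2-\epsilon$. Let $\sigma$ be a smooth probability density with compact support in $(q_2,q_2+\epsilon)$. Define $m$ and $\gamma_0$ by
$$
m''=\sigma/d,\qquad m=1\ \text{ on }(-\infty,q_2],\qquad\gamma_0(v)=q_2+\int_{q_2}^vm^{-2}.
$$
Then $m\ge1$ everywhere, and $m(v)\ge1+(v-q_2-\epsilon)/d$ for $v\ge q_2+\epsilon$. It follows that $\gamma_0(v)<q_2+\epsilon+d=r$ for all $v$.

Let $\hat I$ be a translate of $I$ whose closure lies in $(Y,\infty)$. Since $\gamma_0(Y)<r$, there is a compactly supported diffeomorphism $\gamma$ of $\R$ that equals $\gamma_0$ on $(-\infty,Y]$, is a translation near the closure of $\hat I$, and maps $\hat I$ onto $I$. Its support is a compact subset of $(q_2,\infty)$.

Put $\xi=V^+(\gamma)^*\Omega\in\D\cap\H^+$. The double cone $\hat I\times\tilde J$ is admissible, so $\psi=\langle\xi,\pi(\cdot)\xi\rangle$ is a normal state on $\B(\hat I\times\tilde J)$. We extend it to a normal state on $B(\H_0)$.

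Choose a bounded interval $\tilde I$ that contains $I$, $\hat I$ and the support of $\gamma$, and whose closure lies in $(q_2,\infty)$. Then $\tilde I\times J_2$ is admissible, and its algebra contains $U^+(\gamma)$ and $\B(\hat I\times J_2)$. Hence
$$
\psi(a)=\omega\big(U^+(\gamma)aU^+(\gamma)^*\big),\qquad a\in\B(\hat I\times J_2).
$$
The isomorphism $\Ad U^+(\gamma)$ from $\B(\hat I\times J_j)$ onto $\B(I\times J_j)$ preserves $\omega_0$. Therefore
\begin{equation}\label{same}
S_{\B(\hat I\times J_j)}(\psi,\omega_0)=F(z(q_j)),\qquad j=1,2 .
\end{equation}

\medskip
\noindent\emph{Step II: The outgoing energy.}
The operator $Q_\phi$ is affiliated with $\B(\hat I\times\tilde J)$, so
$$
\psi(Q_\phi)=\langle\xi,\Theta^-(\phi^2)\xi\rangle+\frac{c}{12\pi}\int\phi'^2 .
$$
On the support of $\phi$ we have $(\gamma')^{-1/2}=m$. Also $\Theta^+(f)$ has vacuum expectation $0$ for every $f$. By Lemma \ref{refl} and (\ref{schw}),
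$$
\langle\xi,\Theta^-(\phi^2)\xi\rangle=\frac{\rho}{c}\langle\xi,\Theta^+(\phi^2)\xi\rangle=\frac{\rho}{12\pi}\int\frac{\phi^2\sigma}{d\,m}\,dv .
$$
On the support of $\sigma$ we have $1\le m\le1+\epsilon/d$. So the last integral tends to $(q_2-p)^2/(r-q_2)$ as $\epsilon\to0$.

We apply (1) of Proposition \ref{prop2} with $\hat I$ in place of $I$. By (\ref{same}), its left side does not depend on $\epsilon$ or $\phi$. We first let $\epsilon\to0$, and then take the infimum over $\phi$, using (2) of the same proposition. The result is
\begin{equation}\label{step}
F(z(q_2))-F(z(q_1))\le\frac{q_2-q_1}{6}\cdot\frac{q_2-p}{q_1-p}\Big(\frac{c}{q_2-p}+\frac{\rho}{r-q_2}\Big).
\end{equation}

\medskip
\noindent\emph{Step III: M\"obius covariance.}
Apply (\ref{step}) to each piece of a partition of $[q_1,q_2]$ and add. As the mesh tends to $0$, the right sides form Riemann sums, and we get
\begin{align*}
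F(z(q_2))-F(z(q_1))&\le\frac c6\ln\frac{q_2-p}{q_1-p}+\frac\rho6\ln\frac{r-q_1}{r-q_2}\\
&=\frac\rho6\ln\frac{z(q_2)}{z(q_1)}+\frac{c-\rho}{6}\ln\frac{q_2-p}{q_1-p}.
\end{align*}
Given $z_1<z_2$, take $r=0$, $s=1$, $p<0$ and $q_j=p/(1+z_j(1-p))$, so that $z(q_j)=z_j$. As $p\to-\infty$ we have $q_j\to-1/z_j$, and the last term tends to $0$. Since $\rho=c-c_{LR}$ by (\ref{rho}), the theorem follows.
\end{proof}

\begin{corollary}\label{cor1}
Assume that $F_k$ is finite, and let $\ceff$ be any limit point of $c_k-6F_k(z)/\ln z$ as $z\to\infty$. Then
$$
c_{LR}\le\ceff\le c_k .
$$
Moreover $\ceff=c_k$ if and only if $c_{LR}=c_k$.
\end{corollary}

\begin{proof}
The inequalities follow from Theorem \ref{thm1} and $F_k\ge0$. The last statement follows from Theorem \ref{thm2} below.
\end{proof}

\begin{remark}
The inequality $c_{LR}\le\ceff$ is attained by a product of a reflecting and a transparent interface. In Example \ref{ex} take $\A=\C_1\otimes\C\otimes\C\otimes\C_2$. Let $\A_k^\pm$ be generated by $\C_k$ and one copy of $\C$, with the two copies exchanged between the incoming and the outgoing pair. Then $c_{LR}$ is the central charge of $\C$, and $F_k$ is the mutual information of $\C_k$. If $\C_k$ is the even part of a free fermion net, then $F_k(z)=\frac{c_k-c_{LR}}{6}\ln z+O(1)$ by \cite{LX}. So $\ceff=c_{LR}$.
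\end{remark}

We now turn to the mutual information across the interface. Let $O_\ell=(1,\ell)\times(-\ell,-1)$. Assume that $\pi_1$ and $\pi_2$ combine to a normal representation of $\B_1(O_\ell)\otimes\B_2(O_\ell)$; this is the split property for the two mirror intervals. Let $\omega$ be the vector state of $\Omega$ on this algebra, with restrictions $\omega_1,\omega_2$, and let $\omega_0^1,\omega_0^2$ be the two bulk vacua. Put
$$
M(\ell)=S(\omega,\omega_1\otimes\omega_2),\qquad F_{12}(\ell)=S(\omega,\omega_0^1\otimes\omega_0^2).
$$
The mutual information $M$ plays the role of twice the entropy across the interface, so physically $M(\ell)\sim\frac{\ceff}{3}\ln\ell$. The function $F_{12}$ is the analogue of $F_k$ for the folded theory, for which the interface is a boundary. The entropy formula of boundary CFT \cite{CC} corresponds to
\begin{equation}\label{CC}
F_{12}(\ell)\sim\frac{c_1+c_2}{6}\ln\ell .
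\end{equation}

\begin{corollary}\label{cor2}
Assume that $F_{12}$ is finite. Then there is a constant $C$ such that for $\ell\ge2$
$$
M(\ell)\ge\frac{c_{LR}}{3}\ln\ell+\Big(F_{12}(\ell)-\frac{c_1+c_2}{6}\ln\ell\Big)-C .
$$
In particular, if (\ref{CC}) holds, then $\liminf_{\ell\to\infty}3M(\ell)/\ln\ell\ge c_{LR}$.
\end{corollary}

\begin{proof}
By (3) of Theorem \ref{OPthm}, $F_{12}(\ell)=M(\ell)+F_1(z)+F_2(z)$ with $z=(\ell-1)^2/4\ell$. So $F_1$ and $F_2$ are finite, and we apply Theorem \ref{thm1} to both.
\end{proof}

We do not prove (\ref{CC}) in general. In Example \ref{ex}, if each pair of subnets generates $\A$, then $F_{12}$ is the vacuum mutual information of $\A$. In that case (\ref{CC}) is known for finite index subnets of free fermions \cite{LX}; see \cite{Xu2} for completely rational nets.

\subsection{Proof of Theorem \ref{thm2}}\label{las}

\begin{theorem}\label{thm2}
(1) If $c_{LR}=c_k$ and $F_k$ is finite, then $F_k=0$. That is, $\omega=\omega_0$ on every admissible double cone on side $k$.

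(2) If $c_{LR}\ne c_k$, then $\liminf_{z\to\infty}F_k(z)/\ln z>0$.
\end{theorem}

\begin{proof}
We drop the index $k$. Write $\alpha_\Lambda$ for the action of the dilation $(u,v)\mapsto(\Lambda u,\Lambda v)$. It preserves both $\omega$ and $\omega_0$.

\medskip
Ad (1): By Theorem \ref{thm1}, $F$ is constant. Suppose that $\omega\ne\omega_0$ on some admissible double cone $O$. After a translation we may assume that the closure of $O$ lies in $(0,\infty)\times(-\infty,0)$. Choose a self-adjoint $a\in\B(O)$ with $\|a\|\le1$, $\omega_0(a)=0$ and $\omega(a)=\epsilon>0$. Each average
$$
a_n=\frac1n\sum_{j=1}^n\alpha_{2^j}(a)
$$
lies in the algebra of an admissible double cone, and $\omega(a_n^2)\ge\omega(a_n)^2=\epsilon^2$.

By Mautner's lemma, a vector fixed by the dilation with $\Lambda=2$ is fixed by the translations and the special conformal transformations in both $u$ and $v$. By (N1) it is a multiple of $\Omega_0$. The mean ergodic theorem therefore gives $\omega_0(a_n^2)\to0$. By (2) of Theorem \ref{OPthm} with $h=ta_n^2$,
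$$
F\ge t\epsilon^2-\ln\big(1+(e^t-1)\,\omega_0(a_n^2)\big)\qquad\text{for all }t>0\text{ and all }n .
$$
Letting $n\to\infty$ and then $t\to\infty$ contradicts the finiteness of $F$.

\medskip
Ad (2): Let $\V(I\times J)\subset\B(I\times J)$ be generated by the unitaries $e^{iT^+(f_1)}$ and $e^{iT^-(f_2)}$ with $\supp f_1\subset I$ and $\supp f_2\subset J$. Take $O=(1,2)\times(-2,-1)$, and let $f_1,f_2\ge0$ be nonzero and supported in its two sides. By Lemma \ref{refl},
$$
\langle\Omega,\Theta^+(f_1)\Theta^-(f_2)\Omega\rangle=\frac\rho c\langle\Omega,\Theta^+(f_1)\Theta^+(f_2)\Omega\rangle .
$$
This is not zero, because $\rho\ne0$ and the two-point function of $\Theta^+$ is a nonzero multiple of $(u-v)^{-4}$. On the other hand $\langle\Omega_0,T^+(f_1)T^-(f_2)\Omega_0\rangle=0$. So $\omega\ne\omega_0$ on $\V(O)$. Take a self-adjoint element of $\V(O)$ on which $\omega$ exceeds $\omega_0$. A small positive multiple $h$ of it satisfies
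$$
\delta:=\omega(h)-\ln\omega_0(e^h)>0 .
$$
Put $X=e^h$. We shall estimate the expectation in $\omega_0$ of a product of widely separated dilates of $X$.

On the subspace generated from $\Omega_0$ by $T^\pm$, the algebras $\V(K\times K)$ form a local M\"obius covariant net, namely the tensor product of two Virasoro nets. Its conformal Hamiltonian $L_0^++L_0^-$ is at least $2$ on the orthogonal complement of $\Omega_0$. For $l>0$, put $N_l=\V((-l,l)\times(-l,l))$. Let $\Delta_l$ be its modular operator on this subspace, and put $\|a\|_l=\|\Delta_l^{1/4}a\Omega_0\|$ for $a\in N_l$. These norms have three properties.

\begin{enumerate}
\item[(i)] $|\omega_0(a)|\le\|a\|_l\le\|a\|$ and $\|a-\omega_0(a)1\|_l\le\|a\|_l$.

\item[(ii)] If $a\in N_l$ and $b\in N_{l'}\cap N_l'$ with $l'>l$, then $\|ba\|_{l'}\le\|b\|\,\|a\|_l$.

\item[(iii)] If $a\in N_l$, $\omega_0(a)=0$ and $R>1$, then $\|a\|_{Rl}\le R^{-2}\|a\|_l$.
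\end{enumerate}

Property (i) follows from $\Delta_l\Omega_0=\Omega_0$ and $\|a\|_l^2\le\|a\Omega_0\|\,\|a^*\Omega_0\|$. Property (ii) follows from Lemma \ref{interp}, since
$$
\|\Delta_{l'}^{1/2}ba\Omega_0\|=\|b^*a^*\Omega_0\|\le\|b\|\,\|\Delta_l^{1/2}a\Omega_0\| .
$$
For (iii) we may take $l=1$, by dilation covariance. By \cite[\S3]{BDL}, the closure of $\Delta_R^{1/4}\Delta_1^{-1/4}$ is the product of a dilation unitary and $R^{-(L_0^++L_0^-)}$. This gives (iii).

Fix $R>1$, and put $\Lambda=2R$ and $X_j=\alpha_{\Lambda^j}(X)$. By locality, $X_j\in N_{2\Lambda^j}\cap N_{\Lambda^j}'$, so the $X_j$ commute with each other. Put
$$
Y_n=X_0X_1\cdots X_{n-1},\qquad A_n=\omega_0(Y_n),\qquad B_n=\|Y_n\|_{2\Lambda^{n-1}} .
$$
Write $Y_{n+1}=A_nX_n+X_n(Y_n-A_n1)$. By (i)--(iii), the second term has norm $\|\cdot\|_{2\Lambda^n}$ at most $\|X\|R^{-2}B_n$. Hence
$$
A_{n+1}\le\omega_0(X)A_n+\|X\|R^{-2}B_n,\qquad B_{n+1}\le\|X\|\big(A_n+R^{-2}B_n\big).
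$$
With $\mu=\omega_0(X)+2\|X\|/R$, these inequalities give
$$
A_{n+1}+B_{n+1}/R\le\mu\,(A_n+B_n/R).
$$
Since $A_1+B_1/R\le\mu$, we conclude that $A_n\le\mu^n$.

Now choose $R$ so large that $\ln\mu\le\ln\omega_0(X)+\delta/2$. The operator $h_n=\sum_{j=0}^{n-1}\alpha_{\Lambda^j}(h)$ satisfies $e^{h_n}=Y_n$ and $\omega(h_n)=n\,\omega(h)$. It lies in the algebra of $(1,\Lambda^n)\times(-\Lambda^n,-1)$, whose cross ratio is less than $\Lambda^n$. By (2) of Theorem \ref{OPthm},
$$
F(\Lambda^n)\ge n\,\omega(h)-n\ln\mu\ge n\delta/2 .
$$
Since $F$ is nondecreasing, $\liminf_{z\to\infty}F(z)/\ln z\ge\delta/(2\ln\Lambda)>0$.
\end{proof}

\end{document}
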